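\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Fz}{\mathbb F}
\newcommand{\Nz}{\mathbb N}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfc}{\mathfrak c}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\mfn}{\mathfrak n}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\reg}{^\times}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
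\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\clspan}{\overline{\operatorname{span}}}

\begin{document}

\title{K-theory for $ax+b$-semigroups beyond the independence condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the K-theory of the left and right semigroup C*-algebras of $ax+b$-semigroups for a class of integral domains which contains all Krull rings and all finitely generated domains of dimension at least two. The independence condition is not required. A duality theorem shows that the two K-theories agree for Gorenstein orders in totally imaginary number fields. In general they differ, even for a real quadratic order, and even under the independence condition. This answers a question of Xin Li.
\end{abstract}

\maketitle

\section{Introduction}

The $ax+b$-semigroup $R\rtimes R\reg$ over a countable integral domain $R$ has a left and a right regular representation. They generate C*-algebras $C^*_\lambda(R\rtimes R\reg)$ and $C^*_\rho(R\rtimes R\reg)$. Extending \cite{CEL1,CEL2}, Li \cite{Li} computed the K-theory of both algebras when $R$ satisfies the independence condition. He showed that Krull rings satisfy this condition and that for them the two K-theories are isomorphic. Independence fails for all non-maximal orders in number fields \cite{LS}. Without it, one has the method of independent resolutions \cite{LN,LM}, which produces exact sequences rather than a formula. Li and Norling \cite{LN} carried this out for $\Zz[\sqrt{-3}]$, and again found the same groups on the left and on the right.

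This paper has two aims. The first is to obtain a K-theory formula which does not need independence. The second is to decide whether the agreement of left and right is a general fact.

To state the results, let $Q$ be the quotient field of $R$, and write $(A:F)=\{x\in Q: xF\subseteq A\}$ for $A,F\subseteq Q$. Let $\cI$ be the set of \emph{constructible ideals}, that is, of finite intersections of non-zero principal fractional ideals. We call $I\in\cI$ \emph{irreducible} if it is not a finite union of strictly smaller members of $\cI$, and we denote the set of these ideals by $\cI^{\irr}$. The independence condition says that $\cI^{\irr}=\cI$. Put $Q\reg_I=\{a\in Q\reg: aI=I\}$. Finally, a maximal ideal $\mfm$ of a noetherian domain $R$ is called \emph{critical} if $R/\mfm$ is finite and $R_\mfm$ has depth one without being a discrete valuation ring.

\begin{theorem}\label{main-K}
Let $R$ be a countable integral domain with one of the following properties:
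\begin{enumerate}
\item[(a)] $R$ satisfies the independence condition;
\item[(b)] $R$ is a finitely generated ring of Krull dimension at least $2$;
\item[(c)] $R$ is noetherian, and the $R$-module $\bigcup_n(R:\mfm^n)$ is finitely generated for every critical maximal ideal $\mfm$.
\end{enumerate}
Then
\begin{align*}
K_*(C^*_\lambda(R\rtimes R\reg))&\cong\bigoplus_{[I]\in Q\reg\backslash\cI^{\irr}}K_*(C^*(I\rtimes Q\reg_I)),\\
K_*(C^*_\rho(R\rtimes R\reg))&\cong\bigoplus_{[I]\in Q\reg\backslash\cI^{\irr}}K_*(C^*((R:I)\rtimes Q\reg_I)).
\end{align*}
\end{theorem}

Case (a) is \cite[Theorem~4.1]{Li}. For a Krull ring the index set is the divisor class group and $Q\reg_I$ is the unit group $R^*$, which gives \cite[Theorem~1.1]{Li}. Cases (b) and (c) are new. Note that (b) puts no restriction on the singularities of $R$.

The next theorem says exactly which noetherian rings fall under (a). It settles the noetherian case of a question in \cite[\S~2.2]{Li} and extends the result of \cite{LS} quoted above.

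\begin{theorem}\label{main-ind}
A countable noetherian domain $R$ satisfies the independence condition if and only if it has no critical maximal ideal. In that case $K_*(C^*_\lambda(R\rtimes R\reg))\cong K_*(C^*_\rho(R\rtimes R\reg))$.
\end{theorem}

The only finitely generated domains not covered by (a) or (b) are one-dimensional and not integrally closed. For these the formulas of Theorem~\ref{main-K} can fail (Remark~\ref{sharp}), and we do not have a closed formula. For many of them we can still compare left and right. Recall that an order in a number field is Gorenstein if its trace dual is invertible. This holds for every order of the form $\Zz[\alpha]$.

\begin{theorem}\label{main-dual}
Let $R$ be a Gorenstein order in a totally imaginary number field. Then $K_*(C^*_\lambda(R\rtimes R\reg))\cong K_*(C^*_\rho(R\rtimes R\reg))$.
\end{theorem}

This follows from a Morita equivalence valid for Gorenstein orders in all number fields (Theorem~\ref{duality}). It covers every imaginary quadratic order, and so explains the outcome of the computation in \cite{LN}.

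In \cite[Remark~4.3]{Li}, Li asked whether the left and right K-theories can differ for some integral domain, and whether they can do so under the independence condition. See also \cite[\S~5.11]{CELY} and \cite{Li2} for this problem. Both answers are affirmative.

\begin{theorem}\label{main-ex}
\begin{enumerate}
\item For $R=\Zz+(2,t^2-1)\Zz[t^{\pm1}]$, the group $K_1(C^*_\lambda(R\rtimes R\reg))$ has rank $10$, while $K_1(C^*_\rho(R\rtimes R\reg))$ has rank $8$.
\item There is a countable integral domain $R$ satisfying the independence condition with $K_1(C^*_\lambda(R\rtimes R\reg))\not\cong K_1(C^*_\rho(R\rtimes R\reg))$.
\item For the order $R$ of conductor $5$ in $\Qz(\sqrt5)$, the $5$-primary torsion subgroup of $K_0(C^*_\lambda(R\rtimes R\reg))$ is $(\Zz/5)^2$, while that of $K_0(C^*_\rho(R\rtimes R\reg))$ is $(\Zz/5)^3$.
\end{enumerate}
\end{theorem}

Thus the isomorphism in Theorem~\ref{main-ind} needs both independence and the noetherian property, and Theorem~\ref{main-dual} does not extend to fields with real places.

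Let us indicate the methods and their origins. The K-theoretic input for Theorem~\ref{main-K} is the discretisation argument of Cuntz, Echterhoff and Li \cite{CEL1,CEL2}, applied to a family of sets which is not closed under intersection. The resulting Proposition~\ref{discrete} is a close relative of the discretisation theorem of Li and Miller \cite{LM} for locally finite weak semilattices, and we include a short direct proof. The new point is ring-theoretic: the irreducible ideals form a family to which such an argument applies. Theorem~\ref{main-dual} is modelled on the duality between finite and infinite adeles which Cuntz and Li \cite{CL} found for ring C*-algebras. The first two examples in Theorem~\ref{main-ex} are pullback rings to which we apply Theorem~\ref{main-K}. The third uses a resolution of length one, following \cite{LN}.

Section~\ref{sec-pre} fixes notation and contains the commutative algebra. Theorems~\ref{main-K} and~\ref{main-ind} are proved in \S~\ref{sec-K}, Theorem~\ref{main-dual} in \S~\ref{sec-dual}, and Theorem~\ref{main-ex} in \S~\ref{sec-ex}.

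\section{Preliminaries}\label{sec-pre}

\subsection{Semigroup C*-algebras as crossed products}\label{sec-cp}

By a \emph{family} we mean a countable collection $\cE$ of non-empty subsets of some set, closed under non-empty finite intersections. We write $D(\cE)$ for the closed linear span of the indicator functions $1_X$, $X\in\cE$, in the supremum norm.

Let $R$ be a countable integral domain, and let $G=Q\rtimes Q\reg$ with product $(b,a)(d,c)=(b+ad,ac)$. The constructible ideals are the sets $(R:F)$ with $F\subseteq Q\reg$ finite and non-empty. They satisfy $(R:(R:I))=I$, so that $I$ and $(R:I)$ have the same stabilizer in $Q\reg$. For $q\in Q$ and $I\in\cI$ put $I\reg=I\setminus\{0\}$ and
\[
X(q,I)=(q+I)\times I\reg,\qquad Y(q,I)=\{(b,a)\in G: a\in I\reg,\ b\in aq+R\}.
\]
The sets $X(q,I)$ form a family $\cE_\lambda$. The sets $Y(q,I)$ form a family $\cE_\rho$, because
\begin{equation}\label{YY}
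Y(q,I)\cap Y(q',I')=Y\bigl(q,I\cap I'\cap(R:q-q')\bigr).
\end{equation}
An element $g\in G$ acts on $\cE_\lambda$ by left multiplication with $g$, and on $\cE_\rho$ by right multiplication with $g^{-1}$:
\[
(b,a).X(q,I)=X(aq+b,aI),\qquad (b,a).Y(q,I)=Y(aq-b,a^{-1}I).
\]
Put $D_\lambda=D(\cE_\lambda)$ and $D_\rho=D(\cE_\rho)$. By \cite[\S~2.1, Lemmas~2.13 and~2.14]{Li}, $C^*_\lambda(R\rtimes R\reg)$ is a full corner of $D_\lambda\rtimes G$ and $C^*_\rho(R\rtimes R\reg)$ is a full corner of $D_\rho\rtimes G$. This does not require independence.

In both families the $G$-orbits are indexed by $Q\reg\backslash\cI$. The stabilizers are
\begin{equation}\label{stab}
G_{X(0,I)}=I\rtimes Q\reg_I,\qquad G_{Y(0,I)}=(R:I)\rtimes Q\reg_I .
\end{equation}
A member $Z$ of either family determines its ideal $I_Z$ by projection to the second coordinate. By \eqref{YY}, the members contained in $Y(q,I)$ are the $Y(q,J)$ with $J\subseteq I$. Hence both families have the following property.

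\begin{itemize}
\item[(P)] Let $Z$ be a member and let $J\subseteq I_Z$ be constructible. The members $Z'\subseteq Z$ with $I_{Z'}=J$ partition $\{(b,a)\in Z:a\in J\}$. There are $[I_Z:J]$ of them in $\cE_\lambda$, and there is one in $\cE_\rho$. Every member $W\subseteq Z$ with $I_W\subseteq J$ lies in one of them. If two members $Z',Z''\subseteq Z$ meet, then $I_{Z'\cap Z''}=I_{Z'}\cap I_{Z''}$.
\end{itemize}

\subsection{Irreducible ideals}

\begin{definition}
A member of a family $\cE$ is \emph{irreducible} if it is not a finite union of strictly smaller members. Let $\cE^{\irr}$ be the set of irreducible members. We call $\cE$ \emph{tame} if there is a function $\ell\colon\cE\to\Nz_0$ with the following property: every reducible $X\in\cE$ is a union of irreducible members $X_1,\dots,X_n$ such that $\ell(Y)<\ell(X)$ for every non-empty intersection $Y$ of one or more of the $X_i$. We call $R$ \emph{tame} if $\cI$ is tame.
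\end{definition}

A family in which every member is irreducible is trivially tame. If $X=X_1\cup\dots\cup X_n$ with $X_i$ irreducible, then each irreducible member contained in $X$ lies in some $X_i$. So after redundant terms are discarded, the $X_i$ are the maximal irreducible members contained in $X$. We call them the \emph{components} of $X$.

We will use Neumann's lemma \cite{Neu} repeatedly: if a group is a union of finitely many subgroups, then those of infinite index can be omitted. The following refines \cite[Lemma~2.12]{Li}.

\begin{lemma}\label{lift}
A member $Z$ of $\cE_\lambda$ or $\cE_\rho$ is irreducible if and only if $I_Z$ is. If $R$ is tame, then $\cE_\lambda$ and $\cE_\rho$ are tame.
\end{lemma}

\begin{proof}
If $Z=\bigcup_i Z_i$ with $Z_i\subsetneq Z$, then $I_Z=\bigcup_iI_{Z_i}$ and $I_{Z_i}\subsetneq I_Z$. Conversely, let $I_Z=I_1\cup\dots\cup I_n$ with $I_i\subsetneq I_Z$ constructible. We may assume that all $I_i$ have finite index in $I_Z$. By (P), $Z$ is the union of the finitely many members $Z'\subseteq Z$ with $I_{Z'}\in\{I_1,\dots,I_n\}$. This proves the first claim. Together with the last sentence of (P), it also shows that $Z\mapsto\ell(I_Z)$ witnesses tameness if $\ell$ does so for $\cI$.
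\end{proof}

\subsection{Noetherian rings}

In this subsection $R$ is noetherian. For a non-zero maximal ideal $\mfm$, the ring $R_\mfm$ has depth one if and only if $(R:\mfm)\ne R$. It is a discrete valuation ring if and only if $\mfm(R:\mfm)=R$.

\begin{lemma}\label{cover}
Let $I\in\cI$ be reducible. Then there is a critical maximal ideal $\mfm$ such that $I_\mfm$ is not principal and $I$ is the union of the finitely many $J\in\cI$ with $\mfm I\subseteq J\subsetneq I$.
\end{lemma}

\begin{proof}
Write $I=I_1\cup\dots\cup I_n$ with $I_i\subsetneq I$ constructible of finite index. We may enlarge each $I_i$ until it is maximal among the proper constructible subideals of $I$. Let $\mfm_i$ be an associated prime of $I/I_i$. It is a non-zero maximal ideal of finite index. Since $\mfm_i$ is finitely generated, $I\cap(I_i:\mfm_i)$ is constructible. It strictly contains $I_i$, so it equals $I$. Thus $\mfm_iI\subseteq I_i$.

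Suppose that for each $\mfm\in\{\mfm_1,\dots,\mfm_n\}$ some $x_\mfm\in I$ avoids all $I_i$ with $\mfm_i=\mfm$. By the Chinese remainder theorem there is $x\in I$ with $x\equiv x_\mfm$ modulo $\mfm I$ for all these $\mfm$. Then $x$ avoids every $I_i$, which is absurd. So there is one $\mfm$ such that the $I_i$ with $\mfm_i=\mfm$ cover $I$.

The vector space $I/\mfm I$ is now a union of proper subspaces. Hence $I_\mfm$ is not principal, and $R_\mfm$ is not a discrete valuation ring. If $(R:\mfm)=R$, then $(J:\mfm)=J$ for all $J\in\cI$, contrary to $\mfm I\subseteq I_i$. So $\mfm$ is critical.
\end{proof}

\begin{proposition}\label{ind}
$R$ satisfies the independence condition if and only if it has no critical maximal ideal.
\end{proposition}

\begin{proof}
Lemma~\ref{cover} gives one direction. Let $\mfm$ be critical and put $S=(R:\mfm)\in\cI$. Then $\mfm S=\mfm$, so $S=(\mfm:\mfm)$ is a ring strictly containing $R$, and $S/\mfm$ is a finite ring. The ideal $(R:S)$ of $R$ is proper and contains $\mfm$, so it equals $\mfm$. Hence for $y\in S\setminus\mfm$ the constructible ideal $S\cap y^{-1}R$ is strictly smaller than $S$. It depends only on $y$ modulo $\mfm$.

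These finitely many ideals cover $S$. Indeed, in the finite ring $S/\mfm$ each element is a unit or has non-zero annihilator. So for each $x\in S$ there is $y\in S\setminus\mfm$ with $xy\in\{0,1\}+\mfm\subseteq R$.
\end{proof}

\begin{proposition}\label{tame}
If $\bigcup_n(R:\mfm^n)$ is a finitely generated $R$-module for every critical $\mfm$, then $R$ is tame.
\end{proposition}

\begin{proof}
For $I\in\cI$ let $\Sigma(I)$ be the set of critical $\mfm$ for which $I_\mfm$ is not principal. This set is finite. To see this, choose $a\in R\reg$ with $aR\subseteq I\subseteq a^{-1}R$. Every $\mfm\in\Sigma(I)$ contains $a$. For $x\in(R:\mfm)\setminus R$, the element $ax$ lies in $R\setminus aR$ and $\mfm ax\subseteq aR$. So $\mfm$ is one of the finitely many associated primes of $R/aR$.

Let $\mfa$ be the product of the ideals in $\Sigma(I)$, and put
\[
\cF(I)=\{J\in\cI:\mfa^nI\subseteq J\subseteq I\text{ for some }n\}.
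\]
As $(R:\mfa^n)/R=\bigoplus_{\mfm\in\Sigma(I)}(R:\mfm^n)/R$, there is $N$ with $(R:\mfa^n)\subseteq(R:\mfa^N)$ for all $n$. If $J\in\cI$ and $\mfa^nI\subseteq J$, then
\[
(R:J)\subseteq((R:\mfa^n):I)\subseteq(R:\mfa^NI),
\]
and therefore $\mfa^NI\subseteq(R:(R:J))=J$. Since $I/\mfa^NI$ is finite, $\cF(I)$ is finite. It is also closed under intersections.

For $J\in\cF(I)$ we have $J_\mfm=I_\mfm$ at all maximal ideals $\mfm\notin\Sigma(I)$. Hence $\Sigma(J)\subseteq\Sigma(I)$ and $\cF(J)\subseteq\cF(I)$, and the latter inclusion is strict if $J\neq I$. Put $\ell(I)=\#\cF(I)$. By Lemma~\ref{cover}, a reducible $I$ is a union of members of $\cF(I)\setminus\{I\}$. By induction on $\ell(I)$, these can be taken irreducible. Their intersections lie in $\cF(I)\setminus\{I\}$, so they have smaller $\ell$.
\end{proof}

\begin{corollary}\label{fg}
Every finitely generated domain $R$ of dimension $d\ge2$ is tame.
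\end{corollary}

\begin{proof}
The integral closure $\bar R$ is a finitely generated $R$-module. It is therefore a normal finitely generated domain, and all its maximal ideals have height $d$. A prime of $\bar R$ containing a maximal ideal $\mfm$ of $R$ is maximal. So $\mfm$ lies in no height one prime $\mfp$ of $\bar R$, and $(R:\mfm^n)\subseteq\bigcap_\mfp\bar R_\mfp=\bar R$ for all $n$. Now apply Proposition~\ref{tame}.
\end{proof}

\section{K-theory}\label{sec-K}

We use the going-down principle in the following form (\cite{CEO} and \cite[Proposition~2.1]{ELPW}, combined with \cite{HK}). Let $G$ be a countable amenable group, let $A$ and $B$ be separable $G$-C*-algebras, and let $x\in KK^G(A,B)$. If $x$ induces an isomorphism $K_*^H(A)\to K_*^H(B)$ for every finite subgroup $H$, then it induces an isomorphism $K_*(A\rtimes G)\to K_*(B\rtimes G)$.

If a projection $p$ in a $G$-C*-algebra $D$ is fixed by a subgroup $\Gamma$, we write
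\[
\iota_{p,\Gamma}\colon K_*(C^*(\Gamma))\to K_*(D\rtimes G)
\]
for the map induced by $u_\gamma\mapsto pu_\gamma$, where the $u_\gamma$ are the canonical unitaries.

\begin{proposition}\label{discrete}
Let a countable amenable group $G$ act on a set, let $\cE$ be a tame $G$-invariant family of subsets, and put $D=D(\cE)$. Then the maps $\iota_{1_X,G_X}$ give an isomorphism
\[
\bigoplus_{[X]\in G\backslash\cE^{\irr}}K_*(C^*(G_X))\cong K_*(D\rtimes G).
\]
\end{proposition}

\begin{proof}
The algebra $c_0(\cE^{\irr})$ acts diagonally, by compact operators, on the $G$-Hilbert $D$-module $\bigoplus_{X\in\cE^{\irr}}1_XD$. This defines $x\in KK^G(c_0(\cE^{\irr}),D)$. The crossed product $c_0(\cE^{\irr})\rtimes G$ is Morita equivalent to $\bigoplus_{[X]}C^*(G_X)$, and $x$ induces the map in the statement. So it suffices to consider finite subgroups $H$.

Both $K_1^H$-groups vanish, since the crossed products by $H$ are AF. For $X\in\cE$ and a finite-dimensional representation $V$ of $H_X$, let $[X,V]_H\in K_0^H(D)$ be the class of $\Ind_{H_X}^H(V\otimes1_XD)$. We must prove that
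\[
x_H\colon\bigoplus_{[X]\in H\backslash\cE^{\irr}}\Rep(H_X)\to K_0^H(D),\qquad V\mapsto[X,V]_H,
\]
is bijective, where $\Rep$ denotes the representation ring.

\emph{Finite subfamilies.} Let $\cF\subseteq\cE$ be a finite $H$-invariant family. We claim that the image of $K_0^H(D(\cF))$ in $K_0^H(D)$ is generated by the classes $[X,V]_H$ with $X\in\cF$. Let $X^\circ$ be the complement in $X$ of all strictly smaller members of $\cF$. These sets are pairwise disjoint, and $X$ is the union of the $Y^\circ$ with $Y\subseteq X$. Hence $K_0^H(D(\cF))$ is the sum of the groups $\Rep(H_X)$, taken over the orbits of those $X$ with $X^\circ\neq\emptyset$. For such an $X$, the module $\Ind_{H_X}^H(V\otimes1_XD(\cF))$ has component $V$ in the summand of $X$. Its other components belong to members $Y\subsetneq X$. The claim follows by induction on the number of members of $\cF$ contained in $X$.

\emph{Surjectivity.} By continuity, the classes $[X,V]_H$ with $X\in\cE$ generate $K_0^H(D)$. We show that they lie in the image of $x_H$ by induction on $\ell(X)$. If $X$ is irreducible there is nothing to prove. Otherwise, let $\cF$ consist of the non-empty intersections of components of $X$. This finite family is invariant under $L=H_X$, and $1_X\in D(\cF)$. By the claim, $[X,V]_L$ is an integral combination of classes $[Y,V']_L$ with $Y\in\cF$. Inducing from $L$ to $H$ expresses $[X,V]_H$ as a combination of the classes $[Y,\Ind_{L_Y}^{H_Y}V']_H$. These lie in the image of $x_H$ because $\ell(Y)<\ell(X)$.

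\emph{Injectivity.} Let $X$ be irreducible. Every finite subfamily admits a point of $X$ which lies only in those of its members that contain $X$. Evaluation at such points defines an $H_X$-invariant character $\chi_X$ of $D$, with $\chi_X(1_Y)=1$ if and only if $X\subseteq Y$.

Suppose that $\sum_{i=1}^n[X_i,\xi_i]_H=0$, where $n\geq1$, the $X_i\in\cE^{\irr}$ lie in distinct $H$-orbits, and $0\ne\xi_i\in\Rep(H_{X_i})$. Choose $i$ such that $X_i$ is maximal among all the sets $hX_j$. Restrict to $H_{X_i}$ and apply $\chi_{X_i}$. This kills every module $1_{hX_j}D$ with $hX_j\ne X_i$, and we obtain $\xi_i=0$, a contradiction.
\end{proof}

\begin{theorem}\label{K}
The formulas in Theorem~\ref{main-K} hold for every countable tame integral domain.
\end{theorem}

\begin{proof}
The group $Q\rtimes Q\reg$ is solvable. By Lemma~\ref{lift}, Proposition~\ref{discrete} applies to $\cE_\lambda$ and $\cE_\rho$, and in both cases the orbits of irreducible members are indexed by $Q\reg\backslash\cI^{\irr}$. The stabilizers are given by \eqref{stab}.
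\end{proof}

\begin{proof}[Proof of Theorems~\ref{main-K} and~\ref{main-ind}]
The rings in (a) are trivially tame. Those in (b) and (c) are tame by Corollary~\ref{fg} and Proposition~\ref{tame}. This proves Theorem~\ref{main-K}.

The first part of Theorem~\ref{main-ind} is Proposition~\ref{ind}. If $R$ is noetherian, then each $I\in\cI$ is finitely generated, so $(R:I)\in\cI$. Thus $I\mapsto(R:I)$ induces an involution of $Q\reg\backslash\cI$ which preserves stabilizers. When $\cI^{\irr}=\cI$, it matches the summands of the two formulas.
\end{proof}

\section{Duality for orders}\label{sec-dual}

Let $R$ be an order in a number field $Q$. The group $G=Q\rtimes Q\reg$ acts on $Q_\Rz=Q\otimes_\Qz\Rz$ by $(b,a).y=ay+b$.

\begin{theorem}\label{duality}
If $R$ is Gorenstein, then $C^*_\rho(R\rtimes R\reg)$ is Morita equivalent to $(C_0(Q_\Rz)\otimes D_\lambda)\rtimes G$.
\end{theorem}

We compare both algebras with crossed products by $Q\reg$. For $J\in\cI$ let $e_J\in\ell^\infty(Q\reg)$ be the indicator function of $J\reg$, and let $D_0$ be the closed span of the $e_J$. Let $J^\vee=\{b\in Q:\operatorname{Tr}(bJ)\subseteq\Zz\}=(R^\vee:J)$ be the trace dual. Define C*-subalgebras of $D_0\otimes C^*(Q)$ by
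\begin{align*}
B_\rho&=\clspan\{e_J\otimes u_b:J\in\cI,\ b\in(R:J)\},\\
B_\lambda&=\clspan\{e_J\otimes u_b:J\in\cI,\ b\in J^\vee\}.
\end{align*}
The group $Q\reg$ acts on both by $c.(e_J\otimes u_b)=e_{cJ}\otimes u_{b/c}$.

\begin{lemma}\label{dual1}
$D_\rho\rtimes G$ is Morita equivalent to $B_\rho\rtimes Q\reg$.
\end{lemma}

\begin{proof}
Since $Y(0,J)=R\times J\reg$, we may identify $e_J$ with $1_{Y(0,J)}$. Then $D_0$ is a $Q\reg$-invariant subalgebra of $D_\rho$ whose $Q$-translates span a dense subspace. So it generates a full, $Q\reg$-invariant, hereditary subalgebra $B$ of $D_\rho\rtimes Q$. Consequently $B\rtimes Q\reg$ is Morita equivalent to $D_\rho\rtimes G$.

By \eqref{YY} we have $e_Ju_be_{J'}=e_{J\cap J'\cap(R:b)}u_b$. Hence $B$ is the closed span of the elements $e_Ju_b$ with $b\in(R:J)$. These satisfy
\[
(e_Ju_b)(e_{J'}u_{b'})=e_{J\cap J'}u_{b+b'},\qquad (e_Ju_b)^*=e_Ju_{-b}.
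\]
So $e_Ju_b\mapsto e_J\otimes u_b$ is an isomorphism between dense *-subalgebras of $B$ and $B_\rho$. It intertwines the canonical faithful conditional expectations onto $D_0$, and therefore extends to an isomorphism $B\cong B_\rho$. This isomorphism is equivariant up to the automorphism $c\mapsto c^{-1}$ of $Q\reg$.
\end{proof}

\begin{lemma}\label{dual2}
$(C_0(Q_\Rz)\otimes D_\lambda)\rtimes G$ is Morita equivalent to $B_\lambda\rtimes Q\reg$.
\end{lemma}

\begin{proof}
The spectrum $\Omega$ of $D_\lambda$ is the directed union of the compact open supports of the projections $1_{X(0,J)}$. Such a support meets its translate by $q\in Q$ only if $q\in J$, and $J$ is a lattice in $Q_\Rz$. So $Q$ acts freely and properly on $Q_\Rz\times\Omega$. Let $M$ be the quotient. The transformation groupoids of $G$ on $Q_\Rz\times\Omega$ and of $Q\reg=G/Q$ on $M$ are equivalent. By \cite{MRW}, our crossed product is Morita equivalent to $C_0(M)\rtimes Q\reg$.

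The algebra $C_0(M)$ is the closed span of the $Q$-invariant functions $\sum_{q\in Q}q.(h\otimes1_{X(0,J)})$ with $h\in C_c(Q_\Rz)$ and $J\in\cI$. The points of $G$ give a dense subset of $\Omega$. Hence restricting $Q$-invariant functions to the points $(y,(0,a))$ is isometric. At such a point the function above takes the value
\[
e_J(a)\sum_{q\in J}h(y-q).
\]
So $C_0(M)$ is the closed span of the spaces $e_J\otimes C(Q_\Rz/J)$ in $D_0\otimes C_b(Q_\Rz)$.

Send $u_b$ to the function $y\mapsto\exp(2\pi i\operatorname{Tr}(by))$. This embeds $C^*(Q)$ into $C_b(Q_\Rz)$, because the trace form is non-degenerate. It identifies $C^*(J^\vee)$ with $C(Q_\Rz/J)$. Thus $C_0(M)\cong B_\lambda$, and the $Q\reg$-actions correspond.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}]
By the two lemmas, it suffices to find an equivariant isomorphism $B_\rho\cong B_\lambda$. The fractional ideal $\omega=R^\vee$ is invertible, and $\omega(R:F)=(R:\omega^{-1}F)$. So $J\mapsto\omega J$ is an automorphism of the ordered set $\cI$.

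This automorphism preserves finite covers. Indeed, let $J=\bigcup_iJ_i$, and choose an integer $n\ge1$ with $nJ\subseteq J_i$ for all $i$. An invertible module over the finite ring $R/nR$ is free, so $\omega=xR+n\omega$ for some $x\in\omega$. Then
\[
\omega J=xJ+n\omega J=\bigcup_i(xJ_i+n\omega J)\subseteq\bigcup_i\omega J_i .
\]
The same argument applies to $\omega^{-1}$.

Comparing the minimal projections belonging to finite subfamilies, we see that $e_J\mapsto e_{\omega J}$ extends to an automorphism $\theta$ of $D_0$. It commutes with $Q\reg$. Since $(\omega J)^\vee=(\omega:\omega J)=(R:J)$, the map $\theta\otimes\mathrm{id}$ carries $B_\rho$ onto $B_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-dual}]
Here $Q_\Rz=\Cz^d$. Consider the two actions of $G$ on $\Cz^d\times[0,1]$ given by
\[
(b,a).(y,s)=(ay+sb,s)\qquad\text{and}\qquad(b,a).(y,s)=(a|a|^{-s}y,s),
\]
where $|a|$ is taken coordinatewise. Let $H\subseteq G$ be a finite subgroup. It fixes a point $y_0$ for the affine action on $Q_\Rz$, and $(y,s)\mapsto(y-sy_0,s)$ conjugates the first action of $H$ to one which does not depend on $s$. The second action of $H$ does not depend on $s$ either, because $a$ is a root of unity for $(b,a)\in H$.

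So in both cases the evaluation maps from $C_0(\Cz^d\times[0,1])\otimes D_\lambda$ at $s=0$ and $s=1$ are $H$-equivariant homotopy equivalences. By the going-down principle, $K_*((C_0(\Cz^d)\otimes D_\lambda)\rtimes G)$ does not change when we replace the affine action on $\Cz^d$ by the unitary action $(b,a).y=a|a|^{-1}y$. For the latter, equivariant Bott periodicity identifies this group with $K_*(D_\lambda\rtimes G)$. Now apply Theorem~\ref{duality}.
\end{proof}

\section{Integral domains for which left and right K-theory differ}\label{sec-ex}

\subsection{Some group C*-algebras}

For a countable torsion-free abelian group $L$ put
\[
N(L)=\bigl(\Lambda^{\mathrm{ev}}L\oplus\Zz[L/2L]\bigr)\otimes\Zz[\tfrac12].
\]
The following computation is standard.

\begin{lemma}\label{groups}
Let $U$ be isomorphic to a non-zero subgroup of $\Qz$, and let $U$ act on $L$. Then
\[
K_j\bigl(C^*(L\rtimes(\{\pm1\}\times U))\bigr)\otimes\Zz[\tfrac12]\cong H_j(U,N(L))\qquad(j=0,1).
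\]
\end{lemma}

\begin{proof}
We have $K_*(C^*(L\rtimes\{\pm1\}))=K^*_{\Zz/2}(\widehat L)$. After inverting $2$, Segal's localization theorem \cite{Seg} splits this group into the invariant part of $K^*(\widehat L)=\Lambda^*L$ and the K-theory of the fixed point set. An equivariant bundle is sent to its underlying class and to the trace of the involution, viewed as a function on the fixed point set. That set is the profinite group $\widehat{L/2L}$, and the Fourier transform identifies $C(\widehat{L/2L},\Zz[\frac12])$ with $\Zz[\frac12][L/2L]$.

Thus, with $2$ inverted, $C^*(L\rtimes\{\pm1\})$ has $K_0=N(L)$ and $K_1=0$, naturally in $L$. For cyclic $U$ the lemma now follows from the Pimsner--Voiculescu sequence. In general, pass to the limit over the cyclic subgroups of $U$.
\end{proof}

\subsection{Two pullback rings}

Let $U=\{t^\gamma\}$, where $\gamma$ runs through $\Zz$ or through $\Zz[\frac13]$. Write $\Fz_2[U/U^2]=\{0,1,g,1+g\}$, where $g$ is the class of $t$. Let $S\supseteq\Zz[U]$ be a countable domain with quotient field $Q$, and let $\pi\colon S\to\Fz_2[U/U^2]$ be a ring homomorphism extending the canonical map on $\Zz[U]$. We assume:
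\begin{enumerate}
\item[(S1)] $S^*=\pm U$;
\item[(S2)] for each finite non-empty $F\subseteq Q\reg$ there is $a\in Q\reg$ with $(S:aF)=S$;
\item[(S3)] $Q/S$ has no non-zero finite $U$-invariant subgroup.
\end{enumerate}
Put
\[
R=\pi^{-1}\{0,1\},\qquad\mfn=\pi^{-1}\{0,1+g\},\qquad\mfc=\ker\pi=R\cap tR .
\]
Then $R$ is a domain with quotient field $Q$, and $\cL=\{S,R,tR,\mfn,\mfc\}$ is the set of subgroups between $\mfc$ and $S$. If $(S:F)=S$, then $F\subseteq S$ and $(R:F)=\{x\in S:\pi(x)\pi(F)\subseteq\{0,1\}\}$. Therefore
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\text{span of }\pi(F)&\{0\}&\{0,1+g\}&\{0,1\}&\{0,g\}&\pi(S)\\ \hline
(R:F)&S&\mfn&R&tR&\mfc
\end{array}
\end{equation}
By (S2), every constructible ideal of $R$ is a $Q\reg$-multiple of a member of $\cL$.

\begin{lemma}\label{ideals}
The ideals $S,R,\mfn,\mfc$ lie in distinct $Q\reg$-orbits. The stabilizer of $R$ is $\pm U^2$, and that of the other three is $\pm U$. We have $(R:\mfc)=S$ and $(R:\mfn)=\mfn$. The ideals $R$ and $\mfc$ are irreducible, and so is $\mfn$ if it is constructible.
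\end{lemma}

\begin{proof}
If $x\mfc\subseteq S$, then $(Sx+S)/S$ is finite, so $x\in S$ by (S3). Thus $(S:\mfc)=(S:\mfn)=S$, and \eqref{table} gives the two duals.

Suppose that $I,J\in\cL$ and that $aJ$ is a subgroup of finite index in $I$. Then $a\in(S:\mfc)=S$, and $a^{-1}S/S\cong S/aS$ is finite. By (S3) and (S1), $a\in\pm U$. This gives the orbits and the stabilizers. It also shows that every constructible subideal of finite index in a member of $\cL$ belongs to $\cL$. The last assertion now follows from Neumann's lemma.
\end{proof}

\begin{lemma}\label{ranks}
Put $r(S)=2$, $r(R)=r(\mfn)=3$ and $r(\mfc)=4$. For each of these four ideals $I$,
\[
K_1(C^*(I\rtimes Q\reg_I))\otimes\Zz[\tfrac12]\cong(U\otimes\Zz[\tfrac12])^{r(I)}\oplus M_I,
\]
where $M_I$ is a free $\Zz[\frac12]$-module. If $U$ is cyclic, then $M_I=0$.
\end{lemma}

\begin{proof}
Write $Q\reg_I=\pm U'$ with $U'\in\{U,U^2\}$. By Lemma~\ref{groups} we have to compute $H_1(U',N(I))$.

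Let $n\ge1$ and $0\ne\xi\in\Lambda^nI\subseteq\Lambda^n_\Qz Q$. There is a smallest $\Qz$-subspace $W\subseteq Q$ with $\xi\in\Lambda^nW$. It is non-zero and finite-dimensional. If $v\in U'$ fixes $\xi$, then $vW=W$, so $v$ is algebraic over $\Qz$ and hence $v=1$. Therefore $H_1(C,\Lambda^nI)=0$ for all cyclic subgroups $C\subseteq U'$, and so $H_1(U',\Lambda^nI)=0$. By Shapiro's lemma,
\[
H_1(U',N(I))\cong\Bigl(U'\oplus\bigoplus_{[w]\in U'\backslash(I/2I)}U'_w\Bigr)\otimes\Zz[\tfrac12].
\]
Subgroups of finite index in $U$ are isomorphic to $U$. Subgroups of infinite index are cyclic, and they are trivial if $U$ is cyclic. So it remains to count the finite orbits in $I/2I\cong\frac12I/I$.

Since $2S\subseteq I$, this group contains $S/I$. If $x\in\frac12I$ has a finite orbit modulo $I$, then its $U$-orbit generates a finite subgroup of $Q/S$, so $x\in S$ by (S3). The finite orbits are therefore exactly the orbits in $S/I$. For $I=S,R,\mfn,\mfc$ there are $1,2,2,3$ of them, respectively.
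\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-ex}\,(1)]
Take $U=t^\Zz$ and $S=\Zz[t^{\pm1}]$. Condition (S1) is clear, and (S2) holds because $S$ is factorial. A finite invariant subgroup of $Q/S$ is killed by an integer $n\ge1$ and by some $t^m-1$ with $m\geq1$. These two elements are coprime in $S$, which gives (S3).

We have $\mfc=(2,t^2-1)S$, and $R=\Zz+\mfc=\Zz[t^{\pm2},2t,t^3-t]$ is finitely generated of dimension $2$. By \eqref{table}, both $\mfn=(R:\{2,t-1\})$ and $S=(R:\{2,t^2-1\})$ are constructible. The ideal $S=R\cup tR\cup\mfn$ is reducible. So the irreducible classes are those of $R$, $\mfn$ and $\mfc$, with duals $R$, $\mfn$ and $S$. By Theorem~\ref{main-K}\,(b) and Lemma~\ref{ranks}, the rank of $K_1$ is $3+3+4=10$ on the left and $3+3+2=8$ on the right.
\end{proof}

To obtain independence, we modify $S$ so that it is no longer a constructible ideal of $R$.

\begin{proof}[Proof of Theorem~\ref{main-ex}\,(2)]
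Take $U=t^{\Zz[1/3]}$, and put
\[
A=\Zz[U],\qquad T=A[(t-1)^{-1}],\qquad S=A+2T .
\]
A bar denotes reduction modulo $2T$. Thus $S$ is the preimage of $\bar A=\Fz_2[U]$ in $T$. Let $\pi$ be the composite $S\to\Fz_2[U]\to\Fz_2[U/U^2]$.

Put $t_k=t^{1/3^k}$, $A_k=\Zz[t_k^{\pm1}]$ and $T_k=A_k[(t-1)^{-1}]$. Each $T_k$ is factorial, and $T=\bigcup_kT_k$. A transversal for $U/t_k^\Zz$ is a basis of $A$ over $A_k$ and of $T$ over $T_k$. In $A_k$ we have $t-1=p_0\cdots p_k$, where $p_j=\Phi_{3^j}(t_k)$ is a cyclotomic polynomial. Since $2$ is a primitive root modulo every power of $3$, the $\bar p_j$ are pairwise non-associated primes of the principal ideal domain $\bar A_k$.

(S1). A unit of $S$ is a unit of some $T_k$, so it has the form $\pm t_k^n\prod_jp_j^{n_j}$. Its reduction lies in $\bar A^*=U$, which forces all $n_j$ to vanish.

(S2). Choose $k$ such that $F$ lies in the quotient field of $T_k$. Rescale $F$ so that $(T_k:F)=T_k$. By freeness, $(T:F)=T$. As $2$ is not a unit of $T$, we have $\bar F\neq\{0\}$. Multiplying $F$ by a suitable unit $\prod_jp_j^{n_j}$ of $T_k$, we can also arrange that
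\begin{equation}\label{comax}
\bar F\subseteq\bar A_k,\qquad\text{and}\qquad \bar F\cup\{t-1\}\text{ generates the unit ideal of }\bar A_k .
\end{equation}
Then $F\subseteq S$. If $xF\subseteq S$, then $x\in T$. The ideal $\{y\in\bar A:y\bar x\in\bar A\}$ contains $\bar F$ and a power of $t-1$, so it contains $1$. Hence $x\in S$, and $(S:F)=S$.

(S3). Suppose that $x+S$ lies in a finite invariant subgroup. There are $n,m\ge1$ with $nx\in S$ and $(v^m-1)x\in S$ for all $v\in U$. Choose $k$ such that $nx$ and $(t^m-1)x$ lie in $T_k$. Since $n$ and $t^m-1$ are coprime in $T_k$, we get $x\in T_k$. Choose $v$ with $v^m\notin t_k^\Zz$. Then $\bar x$ and $v^m\bar x$ lie in different summands of $\bar T=\bigoplus_ww\bar T_k$, where $w$ runs through the transversal. Their difference lies in $\bar A=\bigoplus_ww\bar A_k$. So $\bar x\in\bar A_k$ and $x\in S$.

Since $\pi(t-1)=1+g$ is nilpotent, \eqref{comax} shows that $\pi(F)$ contains $1$ or $g$. By \eqref{table}, the only classes of constructible ideals are those of $R$ and $\mfc$. Both are irreducible, so $R$ satisfies the independence condition. Their duals are $R$ and $S$. By Theorem~\ref{main-K}\,(a) and Lemma~\ref{ranks}, the largest $3$-divisible subgroup of $K_1\otimes\Zz[\frac12]$ is $\Zz[\frac16]^{3+4}$ on the left and $\Zz[\frac16]^{3+2}$ on the right.
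\end{proof}

\subsection{A real quadratic order}

Let $\varpi=\sqrt5$, $\varphi=\frac12(1+\varpi)$, $O=\Zz[\varphi]$ and $R=\Zz+5O$. The ring $O$ is a principal ideal domain with $O^*=\pm\varphi^\Zz$. In $O/5O=\Fz_5[\varpi]$ we have $\varpi^2=0$ and $\varphi=3(1+\varpi)$. Hence $R^*=\pm\varphi^{5\Zz}$, and the six lines in $O/5O$ are the images of $\varpi O$ and of $\varphi^iR$ for $0\le i\le4$.

Any finite non-empty $F\subseteq Q\reg$ can be rescaled so that $FO=O$. Then $5O\subseteq(R:F)\subseteq O$, and $F$ contains a unit modulo $5O$. So $(R:F)$ is one of the $\varphi^iR$ or $5O=R\cap\varphi R$. Thus there are two classes of constructible ideals, those of $R$ and of $O$. We have $(R:O)=5O$.

Let $\cE$ be $\cE_\lambda$ or $\cE_\rho$, and put $D=D(\cE)$. We say that $Z\in\cE$ has type $R$ or type $O$ according to the class of $I_Z$. Define subsets of $\cE$ by
\[
Z^\downarrow=\{W\in\cE:W\subseteq Z\},\qquad Z^\flat=\{W\in Z^\downarrow:5\nmid[I_Z:I_W]\}.
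\]
With $Z'$ and $Z''$ running through members contained in $Z$, there are finite partitions
\begin{align}
Z^\downarrow&=Z^\flat\sqcup\bigsqcup_{I_{Z'}=5O}(Z')^\downarrow&&\text{if }I_Z=R,\label{partR}\\
Z^\downarrow&=Z^\flat\sqcup\bigsqcup_{I_{Z'}=\varpi O}(Z')^\downarrow\sqcup\bigsqcup_{i=0}^4\ \bigsqcup_{I_{Z''}=\varphi^iR}(Z'')^\flat&&\text{if }I_Z=O.\label{partO}
\end{align}
Both follow from (P). For \eqref{partR}, note that $5O$ is the only maximal ideal of $R$ containing $5$. For \eqref{partO}, let $J\subseteq O$ be constructible with $J\not\subseteq\varpi O$. Then $J$ meets some $\varphi^iR\setminus5O$. So its localization $J_{(5)}=J\otimes\Zz_{(5)}$ contains $\varphi^iR_{(5)}$, and hence equals $\varphi^iR_{(5)}$ or $O_{(5)}$.

Let $\tilde D\subseteq\ell^\infty(\cE)$ be the closed span of the functions $1_{Z^\downarrow}$. It contains all $1_{Z^\flat}$, by the two partitions and $G$-invariance. Put $P=R\rtimes R\reg$, and map $G$ to $\cE$ by $h\mapsto hP$ in the left case and $h\mapsto Ph$ in the right case. The image is the set of members of type $R$. Pulling back functions gives an equivariant surjection $\tilde D\to D$ with $1_{Z^\downarrow}\mapsto1_Z$. Its kernel $\cN$ consists of the functions in $\tilde D$ which vanish on the members of type $R$.

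\begin{lemma}\label{kernel}
The sets $Z^\flat$ with $Z$ of type $O$ form a family in which every member is irreducible. The closed span of their indicator functions is $\cN$.
\end{lemma}

\begin{proof}
The set $Z^\flat\cap W^\downarrow$ equals $(Z\cap W)^\flat$ if $Z\cap W\in Z^\flat$, and is empty otherwise. If $Z$ has type $O$, then so do all elements of $Z^\flat$, because $R_{(5)}$ is not an $O$-module. So we have a family, and its closed span is an ideal of $\tilde D$ contained in $\cN$. Irreducibility holds because $Z$ is the largest element of $Z^\flat$.

As $\tilde D$ is AF, the ideal $\cN$ is the closed span of those functions $1_C$ for which $C=Z^\downarrow\setminus(Z_1^\downarrow\cup\dots\cup Z_n^\downarrow)$ is non-empty and contains no member of type $R$. Such a set $C$ contains $Z$, so after translating we may assume that $I_Z=O$. Let $W\in C$ and write $I_W=aO$. Every member between $W$ and $Z$ lies in $C$. By (P) it follows that $I_W\not\subseteq R$, so $a\notin5O$. Hence $W$ lies in $Z^\flat$, or in $(Z')^\flat$ for one of the finitely many $Z'\subseteq Z$ with $I_{Z'}=\varpi O$. Thus $1_C$ belongs to the ideal above.
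\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-ex}\,(3)]
Let $Z$, $Z'$, $Z''$ be the sets $X(0,I)$ in the left case, and $Y(0,I)$ in the right case, for $I=O$, $\varpi O$, $R$. By \eqref{stab} their stabilizers are
\[
\Gamma=\begin{cases}O\rtimes O^*&\text{(left)},\\5O\rtimes O^*&\text{(right)},\end{cases}\qquad\Gamma'=\varpi O\rtimes O^*,\qquad\Gamma''=R\rtimes R^*.
\]
Each set $W^\downarrow$ has a largest element, so it is irreducible in the family of all such sets. By Proposition~\ref{discrete} and Lemma~\ref{kernel},
\[
K_*(\cN\rtimes G)\cong K_*(C^*(\Gamma)),\qquad K_*(\tilde D\rtimes G)\cong K_*(C^*(\Gamma))\oplus K_*(C^*(\Gamma'')).
\]
The first isomorphism is given by $Z^\flat$, the second by $Z^\downarrow$ and $(Z'')^\downarrow$.

The maps $\iota_{p,\Gamma}$ are additive for orthogonal sums of invariant projections, and they are compatible with conjugation and induction. If $p$ is the orthogonal sum of a finite $\Gamma$-orbit of projections, one of which is $p_0$ with stabilizer $\Gamma_0\subseteq\Gamma$, then $\iota_{p,\Gamma}=\iota_{p_0,\Gamma_0}\circ\tr_{\Gamma_0}$. Here $\tr_{\Gamma_0}$ is the transfer, given by restriction of modules.

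By \eqref{partR}, replacing $(Z'')^\downarrow$ by $(Z'')^\flat$ changes the second isomorphism by a triangular automorphism. We make this replacement. The group $\Gamma$ acts transitively on the members denoted $Z'$ in \eqref{partO}, and also on those denoted $Z''$. So the inclusion $\cN\subseteq\tilde D$ induces the map
\[
\delta=\bigl(1-c\circ\ind^{\Gamma'}\circ\tr_{\Gamma\cap\Gamma'},\ -\ind^{\Gamma''}\circ\tr_{\Gamma\cap\Gamma''}\bigr),
\]
where $c$ is induced by the element $(0,\varpi^{\pm1})$ which moves $Z'$ to $Z$.

Now tensor all groups with $\Zz_{(5)}$. The lattices $L=O,\varpi O,5O,R$ have odd index in $O$, so $L/2L=O/2O=\Fz_4$. Both $\varphi$ and $\varphi^5$ act by $-1$ on the second exterior power, and both have the two orbits $\{0\}$ and $\Fz_4\reg$ in $\Fz_4$. By Lemma~\ref{groups}, the $K_0$-group of each group C*-algebra involved is $\Zz_{(5)}^3$. We use coordinates $(x_0,x_1,x_2)$, where $x_0$ belongs to $\Lambda^0L$ and $x_1,x_2$ to the two orbits.

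All these classes are induced from $L\rtimes\{\pm1\}$, so naturality and the double coset formula determine the maps:
\begin{itemize}
\item Induction to a larger lattice is the identity. So is $c$, since $\varpi\equiv1$ modulo $2O$.
\item The transfer from $L\rtimes O^*$ to $L\rtimes R^*$ is induced by the sum of the actions of $1,\varphi,\dots,\varphi^4$ on $N(L)$. So it is multiplication by $5$.
\item The transfer to a sublattice $L'\subseteq L$ of index $5$ is induced by the direct image of bundles along $\widehat L\to\widehat{L'}$. This multiplies ranks by $5$. It preserves the trace of the involution, since each fixed point has exactly one fixed preimage. So it sends $(x_0,x_1,x_2)$ to $(5x_0,x_1,x_2)$.
\end{itemize}
On $K_0$ we therefore obtain
\[
\delta(x_0,x_1,x_2)=\begin{cases}(-4x_0,0,0;\ -25x_0,-5x_1,-5x_2)&\text{(left)},\\(0,0,0;\ -5x_0,-5x_1,-5x_2)&\text{(right)}.\end{cases}
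\]
The cokernels are $\Zz_{(5)}^3\oplus(\Zz/5)^2$ and $\Zz_{(5)}^3\oplus(\Zz/5)^3$.

By the six-term exact sequence, $K_0(D\rtimes G)\otimes\Zz_{(5)}$ contains this cokernel, and the quotient embeds into $K_1(C^*(\Gamma))\otimes\Zz_{(5)}$. By Lemma~\ref{groups}, the latter is a submodule of $N(L)\otimes\Zz_{(5)}$ with $L=O$ or $5O$, so it is torsion-free. Hence the $5$-primary torsion subgroup of $K_0(D\rtimes G)$ is $(\Zz/5)^2$ on the left and $(\Zz/5)^3$ on the right.
\end{proof}

\begin{remark}\label{sharp}
For this order, $O=\varpi O\cup\bigcup_i\varphi^iR$ is reducible, so the principal class is the only irreducible one. We have just seen that $K_0(C^*(R\rtimes R^*))$ has no $5$-torsion. Thus both formulas of Theorem~\ref{main-K} fail for $R$, and the bound on the dimension in (b) cannot be lowered.
\end{remark}

\end{document}
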